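\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\pv}{\mathrm{p.v.}\!}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\medskip\noindent{\sc #1}}

\begin{document}

\title[Superposition of flocks: singular models]{Superposition of flocks in the multi-dimensional Euler Alignment system: singular models}
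\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that global regularity for the Euler Alignment system on $\T^n$ with kernel $|x|^{-(n+\alpha)}$, $0<\alpha<2$, survives the superposition of large data at separated scales. As a consequence, in every dimension and for every $\alpha$, each smooth non-vacuous profile generates a global, exponentially flocking solution once the torus is sufficiently anisotropic. No smallness, symmetry or unidirectionality is required of the profile. The main ingredient is that the system without inertia is globally regular in all dimensions, because it transports the ratio $\Lambda\rho/\rho$.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

The subject of this paper is the Euler Alignment system for a density $\rho>0$ and a velocity $u\in\R^n$ on the torus $\T^n=(\R/2\pi\Z)^n$,
\begin{equation}\label{e:EAS}
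\left\{
\begin{split}
\p_t\rho+\n\cdot(\rho u)&=0,\\
\p_t u+u\cdot\n u&=\cC(u,\rho),
\end{split}\right.
\end{equation}
with the strongly singular alignment force
\[
\cC(u,\rho)(x)=\pv\int_{\R^n}\big(u(x+z)-u(x)\big)\rho(x+z)\dd\mu(z),\qquad \dd\mu(z)=\frac{\dd z}{|z|^{n+\alpha}},\qquad 0<\alpha<2.
\]
It is the hydrodynamic form of the Cucker--Smale model \cite{CS}. We write $\Lambda f=-\cC(f,1)$, a positive multiple of $(-\Delta)^{\alpha/2}f$. The system is invariant under the scaling
\begin{equation}\label{e:scaling}
(\rho,u)(x,t)\ \longmapsto\ (\rho,N^{\alpha-1}u)(Nx,N^\alpha t).
\end{equation}

Smooth data with $\rho_0>0$ generate a unique local solution \cite[Theorem 1.1]{LS}. Let $\cG$ be the set of such data for which the solution is global, smooth, and satisfies
\begin{equation}\label{e:G}
|\n u(t)|_\infty\le Ce^{-\delta t}\qquad\text{for some } C,\delta>0.
\end{equation}
By Corollary \ref{c:open} below, these solutions flock strongly: $u\to\bar u$ and $\rho(\cdot+t\bar u,t)\to\rho_\infty$ exponentially fast in every $C^k$, with $\bar u$ constant. The basic problem of the theory is to find out which large data belong to $\cG$.

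The large data results in the literature rest on the entropy $e=\n\cdot u-\Lambda\rho$, which satisfies
\begin{equation}\label{e:entropy}
\p_te+\n\cdot(ue)=(\n\cdot u)^2-\Tr(\n u)^2.
\end{equation}
They cover two situations in which the right hand side vanishes.
\begin{itemize}
\item[(A)] If $n=1$, all smooth non-vacuous data lie in $\cG$. This is \cite[Theorem 1.1]{ST3}, which follows the work of Shvydkoy and Tadmor \cite{ST1,ST2} and of Do, Kiselev, Ryzhik and Tan \cite{DKRT}.
\item[(B)] If $u_0$ is parallel to a coordinate axis, then $(\rho_0,u_0)\in\cG$. Such unidirectional flocks were treated by Lear and Shvydkoy for $1<\alpha<2$ \cite[Theorem 1.2]{LS}, by Li, Miao, Tan and Xue for $\alpha=1$ \cite[Theorems 1.1 and 1.2]{LMTX}, and by Tan and Xue for $0<\alpha<1$ \cite[Theorem 1.1]{TX}.
\end{itemize}
(These theorems are stated in Sobolev classes. Smoothness follows from Proposition \ref{p:lwp}.) For genuinely multi-dimensional velocities, the available global results require nearly aligned data \cite{Shv} or data close to a constant state \cite{DMPW}.

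We show that $\cG$ is closed under superposition at separated scales. Below, $\langle\cdot\rangle$ is the average in the variable $y\in\T^n$.

\begin{theorem}[Superposition]\label{t:main}
Let $n\ge1$ and $0<\alpha<2$. Let $G(x,y)>0$, $U(x)$ and $V(x,y)$ be smooth and periodic, with $\langle GV\rangle=0$, and put $\bar G=\langle G\rangle$. Suppose that
\begin{equation}\label{e:hyp}
(\bar G,U)\in\cG,\qquad\text{and}\qquad \big(G(x,\cdot),V(x,\cdot)\big)\in\cG\quad\text{for every }x\in\T^n.
\end{equation}
Then for every integer $N\ge N_0$ the datum
\begin{equation}\label{e:data}
\rho_0(x)=G(x,Nx),\qquad u_0(x)=U(x)+N^{\alpha-1}V(x,Nx)
\end{equation}
belongs to $\cG$, and its solution obeys
\begin{equation}\label{e:unif}
C_0^{-1}\le\rho(x,t)\le C_0,\qquad \int_0^\infty|\n u(t)|_\infty\dd t\le C_0.
\end{equation}
The constants $N_0$ and $C_0$ do not depend on $N$. They can be chosen uniformly on any $C^\infty$-compact family of triples $(G,U,V)$ satisfying the hypotheses.
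\end{theorem}

The factor $N^{\alpha-1}$ is the one in \eqref{e:scaling}, so neither layer of \eqref{e:data} is small in a scale-invariant sense. The oscillation of the density is also arbitrary. Combining Theorem \ref{t:main} with (A), we can remove every assumption on the profiles.

\begin{theorem}[Arbitrary profiles]\label{t:aniso}
Let $n\ge2$, and let $(\rho_0,u_0)$ be any smooth pair on $\T^n$ with $\rho_0>0$.
\begin{itemize}
\item[(i)] If $1<\alpha<2$, then $(\rho_0,u_0)(x_1,Nx_2,\dots,Nx_n)\in\cG$ for all large integers $N$.
\item[(ii)] If $\alpha=1$, then $(\rho_0,u_0)(x_1,N_2x_2,\dots,N_nx_n)\in\cG$ whenever each integer $N_j$ is large enough in terms of the profile and the preceding ones.
\item[(iii)] If $0<\alpha<1$, then for all large integers $N$ the datum $(\rho_0,u_0)(x_1/N,\dots,x_{n-1}/N,x_n)$ generates a global smooth, strongly flocking solution on the torus with periods $2\pi N,\dots,2\pi N,2\pi$.
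\end{itemize}
\end{theorem}

Thus every profile is globally regular on thin tori if $\alpha\ge1$, and on long tori if $\alpha<1$. One period stays equal to $2\pi$ in each case, so these are not rescaled small data. Combining Theorem \ref{t:main} with (B), we can add any number of large unidirectional flocks that point in different directions.

\begin{corollary}\label{c:sum}
Let $0<\alpha<2$. For $j=1,\dots,J$ let $G_j>0$ be smooth with average $1$, and let $V_j$ be a smooth field parallel to some coordinate axis, depending on $j$, with $\int G_jV_j=0$. If $N_1=1$ and each integer $N_j$ is large enough in terms of the profiles and the preceding ones, then
\[
\Big(\prod_{j=1}^J G_j(N_jx),\ \sum_{j=1}^J N_j^{\alpha-1}V_j(N_jx)\Big)\in\cG.
\]
\end{corollary}

The set $\cG$ is open, so all of these conclusions persist under small smooth perturbations. We do not settle the regularity problem for arbitrary data on a fixed torus: the separation of scales is essential to our proof.

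The main difficulty in Theorem \ref{t:main} is the following. The initial oscillation of the velocity dies out in time $N^{-\alpha}$. The oscillation of the density does not, since there is no pressure. The large-scale flow then deforms this microstructure by an amount of order one, and the microstructure changes $\n u$ by an amount of order one. In each cell, the leading-order dynamics is the \emph{inertialess system}
\begin{equation}\label{e:stokes}
\p_tR+\n\cdot(Rv)=0,\qquad \cC(v,R)=0,
\end{equation}
driven by a prescribed mean strain. This problem is nonlinear and multi-dimensional, and it has no small parameter. However, the right hand side of \eqref{e:entropy} is produced by inertia alone. Once inertia is absent, $\Lambda R/R$ is transported in every dimension, and we deduce that \eqref{e:stokes} is globally regular (Theorem \ref{t:cell}). The second ingredient is a Lagrangian stability estimate which loses only a factor $N^{1-\alpha/2}$. Our approximate solution has error $N^{\alpha-2}+N^{-1}\log N$, and this is enough for every $\alpha\in(0,2)$.

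Several ideas come from elsewhere. Two-scale expansions with a quasi-static cell problem were introduced for compressible Navier--Stokes flows by Serre \cite{Serre}; see \cite{Hil} for a treatment by Young measures. Theorem \ref{t:aniso} is a counterpart of the results for incompressible flows of Raugel and Sell on thin domains \cite{RS} and of Chemin and Gallagher on slowly varying data \cite{CG}, while Theorem \ref{t:main} is in the spirit of \cite{BCG}. In our case the small scales do not decay. The density bounds in Section \ref{s:cell} are a static version of the argument in \cite{ST2,LS}. Continuation under a bound on $\n u$ appears in \cite{Shv}. Lagrangian variables are used for viscous compressible flows in \cite{Dan} and for alignment in \cite{CCT}.

\medskip
\noindent\textit{Notation:} We write $|\cdot|_p$ for $L^p$-norms and $\|\cdot\|_m$ for the norm of $H^m$. A dot stands for the derivative in $t$ at fixed particle label.

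\medskip
\noindent\textit{Organization:} Section \ref{s:lwp} contains the Lagrangian theory: local existence, continuation and stability. Section \ref{s:cell} solves the inertialess system. Section \ref{s:gwp} proves the results stated above.

\section{Local well-posedness and stability in Lagrangian variables}\label{s:lwp}

To treat slow and fast variables as independent, we work on a torus $\T^d$ that may have dimension larger than $n$. Fix a nonzero $d\times n$ integer matrix $B$ and an integer $m>d/2+2$. For $f$ on $\T^d$ and $z\in\R^n$ put
\[
\tau_zf(p)=f(p+Bz),\qquad \delta_zf=\tau_zf-f,\qquad \Theta=|B|^{1-\alpha/2}.
\]
We will use $B=I$ with $d=n$, and $Bz=(0,z)$ or $Bz=(z,Nz)$ with $d=2n$. For a family $h=(h_z)$ of functions on $\T^d$, and for a function $f$, define
\[
\{h\}_m^2=\int_{\R^n}\|h_z\|_m^2\dd\mu,\qquad [f]_m=\{\delta f\}_m,\qquad
\ell_k(f)=\sup_{z\ne0}\frac{\|\delta_zf\|_{C^k}}{|z|},\qquad \ell=\ell_0.
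\]
Let $Pf(p)$ be the average of $f(p+Ba)$ over $a\in\T^n$. It is the projection onto the Fourier modes $k$ with $B^\top k=0$. By Plancherel's theorem, $[f]_m^2$ is comparable to $\sum|B^\top k|^\alpha(1+|k|)^{2m}|\hat f(k)|^2$. If $B^\top k\neq0$, then $1\le|B^\top k|\le\Theta|B^\top k|^{\alpha/2}|k|$. Hence
\begin{equation}\label{e:emb}
\|f-Pf\|_m\le C[f]_m,\qquad \ell(f)\le C\Theta[f]_{m-1}.
\end{equation}
Unless we say otherwise, constants in this section depend only on $n,d,\alpha,m$ and a number $\kappa>0$. In particular, \emph{they do not depend on $B$}.

The mass density of labels is a smooth function $g$ on $\T^d$ with
\begin{equation}\label{e:weight}
g\ge\kappa,\qquad \|g\|_{C^m}+\ell_m(g)\le\kappa^{-1}.
\end{equation}
Put $\Pi f=f-P(gf)/Pg$. Then $\delta_z\Pi f=\delta_zf$ and $\Pi f=\Pi(f-Pf)$, and $\Pi$ is bounded on $H^m$. Therefore
\begin{equation}\label{e:poin}
\|\Pi f\|_m\le C[f]_m.
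\end{equation}
A family $h$ is called \emph{even} if $h_{-z}=\tau_{-z}h_z$, and \emph{odd} if $h_{-z}=-\tau_{-z}h_z$. For instance, $\delta f$ is odd. For odd $h$ we set
\[
\cI h=\pv\int_{\R^n}h_z\,\tau_zg\dd\mu(z).
\]

A displacement $\xi:\T^d\to\R^n$ is \emph{$\kappa$-admissible} if $\kappa|z|\le|z+\delta_z\xi|\le\kappa^{-1}|z|$ for all $z$. Let $\Psi$ be a smooth even function on $\R^n$, bounded with all its derivatives, that equals $|\zeta|^{-n-\alpha}$ on an annulus containing all the admissible values under consideration. The Lagrangian system is
\begin{equation}\label{e:lag}
\ddot\xi=\cI\big(\Phi[\xi]\,\delta\dot\xi\big),\qquad \Phi[\xi]_z=\Psi\Big(\frac{z+\delta_z\xi}{|z|}\Big).
\end{equation}
For an admissible solution and a fixed $p$, the map $X(a,t)=a+\xi(p+Ba,t)$ is a diffeomorphism of $\T^n$. The formulas
\begin{equation}\label{e:euler}
\rho(X,t)=\frac{g(p+Ba)}{\det\n_aX},\qquad u(X,t)=\dot X
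\end{equation}
then define a solution of \eqref{e:EAS}. Conversely, the trajectories of a smooth solution of \eqref{e:EAS} solve \eqref{e:lag} with $B=I$. The change of variables does not affect the principal value: after $z$ is paired with $-z$, the integrand is $O(|z|^{2-n-\alpha})$, uniformly over smooth radial truncations of the kernel.

\begin{lemma}\label{l:pv}
Let $\Xi,\Upsilon,\gamma$ be smooth functions of $z$, $|z|\le1$, and of some parameters, with $\Xi=\Upsilon=0$ at $z=0$. Then
\[
J=\pv\int_{|z|<1}\Psi(\Xi/|z|)\,\Upsilon\,\gamma\dd\mu
\]
is smooth in the parameters, and $\|J\|_{C^k}\le C\|\Upsilon\|_{C^{k+2}}\|\gamma\|_{C^{k+2}}$, where $C$ depends on $\|\Xi\|_{C^{k+2}}$. Replacing $\Xi$ by $\Xi'$ changes $J$ by at most a bound of the same form times $\|\Xi-\Xi'\|_{C^{k+2}}$.
\end{lemma}

\begin{proof}
In polar coordinates the integrand is $r^{-\alpha}j(r,\omega)\dd r\dd\omega$, where $j=\Psi(\Xi(r\omega)/r)\,r^{-1}\Upsilon(r\omega)\gamma(r\omega)$ is smooth up to $r=0$. The function $j(0,\omega)$ is odd in $\omega$, so we may subtract it. What remains is bounded by $r^{1-\alpha}\sup|\p_rj|$. The same applies to derivatives in the parameters and to differences.
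\end{proof}

We use two standard consequences of the Gagliardo--Nirenberg inequalities \cite[Chapter 13, \S3]{Tay}. The first is
\begin{equation}\label{e:GN}
|\n^if_1\,\n^jf_2|_2\le C\big(\|f_1\|_m|f_2|_\infty\big)^{\frac{i}{i+j}}\big(|f_1|_\infty\|f_2\|_m\big)^{\frac{j}{i+j}},\qquad 1\le i+j\le m.
\end{equation}
The second is that, when $\|\zeta\|_{C^m}$ and $|\omega|_\infty$ are bounded,
\begin{equation}\label{e:moser}
\|\Psi(\zeta+\omega)-\Psi(\zeta)\|_m\le C\|\omega\|_m.
\end{equation}
Both will be applied for each fixed $z$. For $K\ge1$ introduce the scalar product
\[
(v,w)_*=K\int g\,v\cdot w+\sum_{|\beta|\le m}\int g\,\p^\beta v\cdot\p^\beta w .
\]

\begin{lemma}[Coercivity]\label{l:coer}
Let $h$ be odd and $w=\Pi w$. Then $P(g\,\cI h)=0$ and $|(w,\cI h)_*|\le CK[w]_m\{h\}_m$. Let also $\Phi=\Phi^0+\Phi^1$ be even, with $\Phi\ge c_\kappa>0$ and $\|\Phi^0_z\|_{C^m}+|\Phi^1_z|_\infty\le C_\kappa$ for all $z$. Then for $K\ge K_0$,
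\begin{equation}\label{e:coer}
\big(w,\cI(\Phi\,\delta w+h)\big)_*\le-c[w]_m^2-cK[w]_0^2+CK\{h\}_m^2+C\ell(w)^2\{|z|\Phi^1\}_m^2 .
\end{equation}
\end{lemma}

\begin{proof}
For an odd family $k$, the substitution $(p,z)\mapsto(p+Bz,-z)$ gives
\[
\iint\varphi\cdot k_z\,\tau_zH\dd\mu\dd p=\frac12\iint k_z\cdot(\varphi\,\tau_zH-H\,\tau_z\varphi)\dd\mu\dd p .
\]
If $\varphi=g\psi$, the last bracket equals
\[
-H\,\tau_zg\,\delta_z\psi+(g\,\delta_zH-H\,\delta_zg)\,\psi .
\]
The choice $H=g$, $\psi=P\psi$ shows that $P(g\,\cI k)=0$.

Next take $\psi=\p^\beta w$ and let $H$ be a derivative of $g$ of order at most $m$. The coefficient $g\delta_zH-H\delta_zg$ vanishes if $H=g$. Otherwise it is $O(\min\{|z|,1\})$ by \eqref{e:weight}, so it lies in $L^2(\mu)$. The Leibniz rule and \eqref{e:poin} yield
\begin{equation}\label{e:sym}
\int g\,\p^\beta w\cdot\p^\beta\cI k=-\frac12\iint g\,\tau_zg\ \delta_z\p^\beta w\cdot\p^\beta k_z\dd\mu\dd p+O\big(\{k\}_{m-1}[w]_m\big),
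\end{equation}
with no error term when $\beta=0$. This proves the bound on $(w,\cI h)_*$.

Now let $k=\Phi\,\delta w+h$. By \eqref{e:GN}, interpolation and Young's inequality, for every $\theta>0$ and $|\beta|\le m$,
\[
\big|[\p^\beta,\Phi_z]\delta_zw\big|_2+\|\Phi_z\delta_zw\|_{m-1}\le\theta\|\delta_zw\|_m+C_\theta\big(|\delta_zw|_2+\ell(w)|z|\,\|\Phi_z^1\|_m\big).
\]
We insert this into \eqref{e:sym} with $\theta$ small. The sum over $|\beta|\le m$ is then at most
\[
-c[w]_m^2+C[w]_0^2+C\{h\}_m^2+C\ell(w)^2\{|z|\Phi^1\}_m^2 .
\]
The term $\beta=0$ alone is at most $-c[w]_0^2+C\{h\}_0^2$. Adding $K$ times it gives \eqref{e:coer}.
\end{proof}

Fix $K=K_0$ and put $E=(w,w)_*$. Let $\xi$ and $\tilde\xi$ be $\kappa$-admissible, with $\ell_m(\tilde\xi)\le\kappa^{-1}$. Suppose that $w=\Pi w$ solves $\dot w=\cI(\Phi[\xi]\delta w+h)+f$. Apply Lemma \ref{l:coer} with $\Phi^0=\Phi[\tilde\xi]$. By \eqref{e:moser} we have $\{|z|\Phi^1\}_m\le C[\xi-\tilde\xi]_m$, so
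\begin{equation}\label{e:energy}
\dot E+c[w]_m^2\le C\ell(w)^2[\xi-\tilde\xi]_m^2+C\{h\}_m^2+C\|f\|_m\sqrt E .
\end{equation}
We will integrate this inequality as follows.

\begin{lemma}\label{l:gron}
Let $\eta(0)=0$, $w=\Pi\dot\eta$, and $\dot E+c[w]_m^2\le C\lambda^2[\eta]_m^2+CF\sqrt E$. For $\sigma>0$ put
\[
W(t)=\sup_{s\le t}e^{2\sigma s}E(s)+\int_0^te^{2\sigma s}[w]_m^2\dd s .
\]
If $\sigma$ is small enough, then, with constants that also depend on $\sigma$,
\[
[\eta(t)]_m^2\le\Big(\int_0^t[w]_m\Big)^2\le CW(t)\le C\Big(E(0)+\Big(\int_0^te^{\sigma s}F\Big)^2\Big)\exp\Big(C\int_0^te^{2\sigma s}\lambda^2\min\{s,1\}\dd s\Big).
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $[\eta(t)]_m^2\le(\int_0^t[w]_m)^2\le C\min\{t,1\}W(t)$. By \eqref{e:poin}, $2\sigma E\le\frac c2[w]_m^2$ for small $\sigma$. Multiplying the inequality by $e^{2\sigma t}$ and integrating, we get
\[
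W(t)\le CE(0)+CW(t)^{1/2}\int_0^te^{\sigma s}F\dd s+C\int_0^te^{2\sigma s}\lambda^2\min\{s,1\}W(s)\dd s .
\]
Young's and Gr\"onwall's inequalities finish the proof.
\end{proof}

\begin{proposition}[Local existence and continuation]\label{p:lwp}
Smooth data $\xi(0)=\xi_0$, $\dot\xi(0)=v_0$ with $\xi_0$ admissible generate a unique local smooth admissible solution of \eqref{e:lag}. It extends past a finite time $T$ if it is uniformly admissible on $[0,T)$ and $\ell(\dot\xi)\in L^2(0,T)$.

If the solution is global and uniformly admissible, and $\ell(\dot\xi)\le Ce^{-\delta t}$, then for every $k$
\[
\ell_k(\xi)\le C_k,\qquad \|\Pi\dot\xi\|_{C^k}+\|\ddot\xi\|_{C^k}\le C_ke^{-\delta_kt}.
\]
Here $C_k$ and $\delta_k>0$ depend only on $B$, the constants in these hypotheses, $\min g$, and finitely many norms of $g,\xi_0,v_0$.
\end{proposition}

\begin{proof}
In this proof the constants may depend on $B$. The momentum $P(g\dot\xi)$ is conserved and does not affect the right hand side of \eqref{e:lag}. So it suffices to solve for $w=\Pi\dot\xi$.

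Let $\cX$ be the Hilbert space of functions $w=\Pi w$ with norm $[w]_m$. Consider the form $(v,\cI(\Phi[\xi]\delta w))_*$ for uniformly admissible $\xi$ with $[\xi]_m$ bounded. By Lemma \ref{l:coer}, \eqref{e:emb} and \eqref{e:GN}, it is bounded on $\cX\times\cX$ and Lipschitz in $\xi$ with respect to $[\cdot]_m$. Since $\ell(w)\le C\|w\|_m$, estimate \eqref{e:coer} with $\Phi^0=1$ is a G\aa rding inequality relative to $\Pi H^m$.

Given $v\in L^2(0,T;\cX)$, put $\xi=\xi_0+\int_0^tv$. Lions' theorem \cite[Chapter 3]{LM} gives a unique solution of $\dot w=\cI(\Phi[\xi]\delta w)$, $w(0)=\Pi v_0$, in $C([0,T];H^m)\cap L^2(0,T;\cX)$. Because $\sup_t[\int_0^tv]_m\le\sqrt T\|v\|_{L^2\cX}$, the map $v\mapsto w$ is a contraction of a ball of $L^2(0,T;\cX)$ for small $T$. This $T$ depends only on $g$, the admissibility constant and $[\xi_0]_m+\|\Pi v_0\|_m$.

Now apply \eqref{e:energy} with $\tilde\xi=\xi_0$ and $h=f=0$, followed by Lemma \ref{l:gron} with $\lambda=\ell(\dot\xi)$. For every $m$, the quantities $[\xi]_m$ and $\|w\|_m$ stay bounded as long as $\xi$ is uniformly admissible and $\ell(\dot\xi)\in L^2$. This gives smoothness and the continuation criterion. If $\ell(\dot\xi)$ decays exponentially, then $W$ is bounded on $[0,\infty)$ for small $\sigma$. This gives the bounds on $\ell_k(\xi)$ and $\Pi\dot\xi$. The bound on $\ddot\xi$ follows from \eqref{e:lag} and Lemma \ref{l:pv}.
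\end{proof}

\begin{proposition}[Stability]\label{p:stab}
Let $\tilde\xi\in C^2([0,\infty);C^\infty(\T^d))$ be $\kappa$-admissible. Suppose that for some $\delta>0$ and some continuous $\lambda$,
\[
\ell_m(\tilde\xi)\le\kappa^{-1},\qquad \ell_m(\p_t\tilde\xi)\le\lambda(t),\qquad \int_0^\infty e^{2\delta t}\lambda^2\min\{t,1\}\dd t\le\kappa^{-1}.
\]
Let $\xi$ be a smooth solution of \eqref{e:lag} with $\xi(0)=\tilde\xi(0)$. Put $\eta=\xi-\tilde\xi$ and
\[
f=\p_t^2\tilde\xi-\cI\big(\Phi[\tilde\xi]\,\delta\p_t\tilde\xi\big),\qquad r=\|\dot\eta(0)\|_m+\int_0^\infty e^{\delta t}\|f\|_m\dd t .
\]
There are $c_*,C,\sigma>0$, depending on $\delta$ but not on $B$, with the following property. If $\Theta r\le c_*$, then $\xi$ is global and $\kappa/2$-admissible, and
\[
\int_0^\infty\ell(\dot\eta)\dd t\le C\Theta r,\qquad \|\Pi\dot\eta(t)\|_m\le Cre^{-\sigma t}.
\]
\end{proposition}

\begin{proof}
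The function $w=\Pi\dot\eta$ solves
\[
\dot w=\cI(\Phi[\xi]\delta w+h)-\Pi f,\qquad h=(\Phi[\xi]-\Phi[\tilde\xi])\,\delta\p_t\tilde\xi .
\]
Consider the maximal interval on which $\Theta[\eta]_m\le c_1$, where $c_1$ is small. There $\xi$ is $\kappa/2$-admissible by \eqref{e:emb}, and $\{h\}_m\le C\lambda[\eta]_m$ by \eqref{e:moser}. Moreover $\ell(w)^2[\eta]_m^2\le Cc_1^2[w]_m^2$, so the first term on the right of \eqref{e:energy} is absorbed by the dissipation.

Lemma \ref{l:gron} with $\sigma\le\delta$ gives $W\le Cr^2$ and $[\eta]_m\le\int_0^t[w]_m\le Cr$. If $c_*$ is small, then $\Theta[\eta]_m\le c_1/2$, so the interval is the whole lifespan of $\xi$. Finally, $\ell(\dot\xi)\le\lambda+C\Theta[w]_m$ is square integrable on bounded intervals. Hence $\xi$ is global by Proposition \ref{p:lwp}.
\end{proof}

\begin{corollary}\label{c:open}
Solutions with data in $\cG$ flock strongly. The set $\cG$ is open in $C^\infty$, and the constants in \eqref{e:G} can be chosen uniformly on its compact subsets. It contains all pairs $(\rho_0,0)$ with $\rho_0>0$, and all \emph{plane waves}, that is, all smooth non-vacuous data that depend on a single coordinate.
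\end{corollary}

\begin{proof}
Take $B=I$, and let $\tilde\xi$ be the displacement for a datum $(\rho_0,u_0)\in\cG$. By \eqref{e:G}, it is uniformly admissible and $\ell(\p_t\tilde\xi)$ decays exponentially. By Proposition \ref{p:lwp}, the flow map minus $t\bar u$ converges to a diffeomorphism, exponentially fast in every $C^k$. In view of \eqref{e:euler}, this is strong flocking.

For a nearby datum $(\rho_0',u_0')$, regard $\tilde\xi$ as an approximate solution with weight $g=\rho_0'$. By Lemma \ref{l:pv}, its residual satisfies $\|f\|_m\le C\|\rho_0'-\rho_0\|_{C^{m+2}}e^{-\delta't}$ for some $\delta'>0$. Proposition \ref{p:stab} gives \eqref{e:G} with the same constants throughout a neighborhood of $(\rho_0,u_0)$. Uniformity on compact sets follows by taking a finite cover.

The pairs $(\rho_0,0)$ are stationary. For data depending only on $x_j$, integrate the kernel over the other variables. Then $(c\rho,u_j)$ solves the one-dimensional system for a constant $c>0$, so (A) applies to it. In the Lagrangian variables of this one-dimensional flow, each of the other velocity components solves the linear equation $\dot w=\cI(\Phi[\xi]\delta w)$, and all $\ell_k(\xi)$ are bounded. By Lions' theorem and \eqref{e:energy} with $\tilde\xi=\xi$, these components exist globally and converge to constants exponentially fast in every $H^m$.
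\end{proof}

\section{Global regularity of the inertialess system}\label{s:cell}

In this section $p=(a,y)\in\T^n\times\T^n$, $Bz=(0,z)$ and $g=1$. The variable $a$ is only a parameter. A configuration of the cell at $a$ is a map $Y=M(a)y+\chi(a,y)$, where $M$ is a matrix and $\chi$ is periodic. We call $(M,\chi)$ admissible if $\kappa|z|\le|Mz+\delta_z\chi|\le\kappa^{-1}|z|$ for some $\kappa>0$. The alignment force produced by a Lagrangian velocity $Dy+w$ is
\[
\cS(M,\chi;D,w)=\pv\int_{\R^n}\Big[\Psi\Big(\frac{Mz+\delta_z\chi}{|z|}\Big)(Dz+\delta_zw)-\Psi\Big(\frac{Mz}{|z|}\Big)Dz\Big]\dd\mu .
\]
The subtracted term is odd in $z$. It serves only to make the integral converge absolutely at infinity.

\begin{theorem}\label{t:cell}
Let $M(a,t)$ be smooth, with $M(a,0)=I$ and $M^{-1}$ bounded. Suppose that $\dot M$ and $\ddot M$ decay exponentially in every $C^k$. Let $\chi_*$ be smooth and admissible. Then the problem
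\begin{equation}\label{e:cell}
\cS(M,\chi;\dot M,\dot\chi)=0,\qquad \langle\dot\chi\rangle=0,\qquad \chi(0)=\chi_*
\end{equation}
has a global smooth solution. The pair $(M,\chi)$ is uniformly admissible, and $\dot\chi$ and $\ddot\chi$ decay exponentially in every $C^k$. The bounds depend only on the bounds for $M$ and $\chi_*$.
\end{theorem}

No smallness is assumed of $\chi_*$ or of the total strain $M-I$.

\begin{proof}
\step{Step 1: local solution.}
Let
\[
\Phi_z=\Psi\big((Mz+\delta_z\chi)/|z|\big),\qquad \Phi^0_z=\Psi(Mz/|z|),\qquad \Phi^1=\Phi-\Phi^0 .
\]
Then \eqref{e:cell} reads $\cI(\Phi\,\delta\dot\chi+\Phi^1\dot Mz)=0$, and $\{|z|\Phi^1\}_m\le C[\chi]_m$ by \eqref{e:moser}.

By \eqref{e:emb} and interpolation, $\ell(w)\le\theta[w]_m+C_\theta[w]_0$ for every $\theta>0$. So if $K$ is large in terms of a bound on $[\chi]_m$, then \eqref{e:coer} shows that the form $-(v,\cI(\Phi\,\delta w))_*$ is coercive on $\cX$. By the Lax--Milgram lemma, \eqref{e:cell} is an ordinary differential equation for $\chi-\chi_*\in\cX$. Its vector field is Lipschitz on bounded, uniformly admissible sets.

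With $K=K_0$, estimate \eqref{e:coer} gives
\begin{equation}\label{e:tame}
[\dot\chi]_m\le C\big(\|\dot M\|_{C^m}+\ell(\dot\chi)\big)[\chi]_m
\end{equation}
for every large $m$. Hence there is a smooth local solution. It continues as long as it stays uniformly admissible and $\ell(\dot\chi)$ is integrable in time.

\step{Step 2: the transported quantity.}
Fix $a$ and pass to the Eulerian variable $x=Y(y,t)$. Put $R(Y)=1/\det\n_yY$ and $v(Y)=\dot Y$. Then $R$ is periodic with respect to the lattice $2\pi M\Z^n$ and has mean $1/\det M$. The velocity is $v=Ax+q$, where $A=\dot MM^{-1}$ and $q$ is periodic. All the lattices lie in a compact family, and the constants below are uniform over it.

Let $\phi_j(z)=|z|^{-n-\alpha}(\psi(z/j)-\psi(jz))$, where $\psi$ is a radial cut-off equal to $1$ near the origin. Let $\cC_j$ and $\Lambda_j$ be the operators with kernel $\phi_j$. Changing variables and using dominated convergence, we see that $\cC_j(v,R)\circ Y\to\cS(M,\chi;\dot M,\dot\chi)=0$ locally uniformly. Thus $(R,v)$ solves \eqref{e:stokes}.

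We have $\cC_j(v,R)=\phi_j*(Rv)-v\,\phi_j*R$ and $\Lambda_jR=R\int\phi_j-\phi_j*R$. The continuity equation therefore gives
\[
\n\cdot\cC_j(v,R)=\p_t\Lambda_jR+\n\cdot(v\,\Lambda_jR).
\]
Letting $j\to\infty$, we find that $\Lambda R$ and $R$ solve the same continuity equation. So
\begin{equation}\label{e:Q}
(\p_t+v\cdot\n)\frac{\Lambda R}{R}=0,\qquad\text{and hence}\qquad |\Lambda R|\le Q_0R,
\end{equation}
where $Q_0$ depends only on $\chi_*$.

\step{Step 3: bounds on the density.}
Let $R^+$ and $R^-$ be the maximum and the minimum of $R$. The mass in a unit ball is bounded. So at a point of maximum, for any $r\le1$,
\[
Q_0R^+\ge\Lambda R\ge r^{-n-\alpha}\int_{|z|<r}\big(R^+-R(x+z)\big)\dd z\ge cr^{-\alpha}R^+-Cr^{-n-\alpha}.
\]
A small $r$ gives $R^+\le C$. At a point of minimum we keep only the integral over one period cell, and get
\[
Q_0R^-\ge-\Lambda R\ge c\,(1-R^-\det M).
\]
Therefore $R^-\ge c$. Now \eqref{e:Q} gives $|\Lambda R|_\infty\le C$. Fix $\gamma$ with $\max\{\alpha-1,0\}<\gamma<\min\{\alpha,1\}$. The standard estimates for the fractional Laplacian \cite[Propositions 2.8 and 2.9]{Sil} yield $\|R\|_{C^\gamma}\le C$.

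\step{Step 4: control over $|\n v|_\infty$.}
Put $L=|\n v|_\infty$. We claim that
\begin{equation}\label{e:lip}
L\le C|A|.
\end{equation}
Fix a point $x_0$ and a radius $r\le1$. Let $\varphi$ be supported in $B_r(x_0)$, with $\int\varphi=0$ and $|\varphi|+r|\n\varphi|\le r^{-n}$. Write $R=R(x_0)+S_1+S_2$, where $S_1$ is $R-R(x_0)$ multiplied by a cut-off at scale $r$ that equals $1$ on $B_{2r}(x_0)$ and is supported in $B_{3r}(x_0)$. Then $|S_1|\le Cr^\gamma$, and the $C^\gamma$ seminorm of $S_1$ is bounded. Since $\cC_j(Ax,1)=0$, the equation $\cC(v,R)=0$ gives
\[
R(x_0)\int\varphi\,\Lambda q=\lim_{j\to\infty}\int\varphi\,\big(\cC_j(v,S_1)+\cC_j(v,S_2)\big).
\]

After symmetrization, the term with $S_1$ becomes
\[
\frac12\iint\phi_j(x'-x)\big(v(x')-v(x)\big)\big(\varphi(x)S_1(x')-\varphi(x')S_1(x)\big)\dd x\dd x'.
\]
The last bracket vanishes unless $x,x'\in B_{3r}(x_0)$, and it is at most $Cr^{-n}|x-x'|^\gamma$. As $1+\gamma>\alpha$, this term is $O(Lr^{1+\gamma-\alpha})$.

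For the term with $S_2$ we use $\gamma<\alpha$. On $B_r(x_0)$,
\[
|\n\cC_j(v,S_2)|\le CL\int_{|z|>r}|z|^\gamma\dd\mu\le CLr^{\gamma-\alpha}.
\]
Since $\int\varphi=0$, this term is $O(Lr^{1+\gamma-\alpha})$ as well.

We have shown that $|\int\varphi\,\Lambda q|\le CLr^{1+\gamma-\alpha}$ for all such $\varphi$, and $0<1+\gamma-\alpha<1$. Telescoping the mollifications of $\Lambda q$, which has mean zero, gives $\|\Lambda q\|_{C^{1+\gamma-\alpha}}\le CL$. Let $\bar q$ be the mean of $q$. Then $|q-\bar q|_\infty\le CL$, and by \cite{Sil} again,
\begin{equation}\label{e:sch}
\|q-\bar q\|_{C^{1+\gamma}}\le CL .
\end{equation}

It remains to bound a weak norm of $q$. We have $\cC(q,R)=-\cC(Ax,R)$. The map $R\mapsto\cC(Ax,R)$ annihilates constants, and on the other modes it is the Fourier multiplier $ic\,Ak|k|^{\alpha-2}$. Hence $|\cC(Ax,R)|_2\le C|A||\Lambda R|_2\le C|A|$. Multiply the equation by $R(q-\bar q)$ and integrate over a period cell:
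\[
c\,|q-\bar q|_2^2\le\frac12\iint|q(x+z)-q(x)|^2R(x)R(x+z)\dd\mu\dd x\le C|A|\,|q-\bar q|_2 .
\]
Interpolating between this bound and \eqref{e:sch}, we get $L\le|A|+|\n q|_\infty\le\frac12L+C|A|$. This proves \eqref{e:lip}.

\step{Step 5: conclusion.}
By \eqref{e:lip}, $\int L\dd t$ is bounded uniformly in $a$ and in the length of the time interval. So $Y$ is uniformly bi-Lipschitz, which means that $(M,\chi)$ is uniformly admissible, and $\ell(\dot\chi)\le C|\dot M|_\infty$. By Step 1 the solution is global. By \eqref{e:tame} and Gr\"onwall's inequality, $[\chi]_m$ is bounded and $[\dot\chi]_m$ decays exponentially for every $m$.

Differentiating the equation in time gives $\cI(\Phi\,\delta\ddot\chi+h)=0$, where
\[
h=\dot\Phi\,\delta\dot\chi+\dot\Phi^1\dot Mz+\Phi^1\ddot Mz .
\]
The quantity $\{h\}_m$ decays exponentially, and $\Phi_z$ is now known to be bounded in $C^m$. Lemma \ref{l:coer}, with all of $\Phi$ taken as the smooth part, gives the decay of $\ddot\chi$.
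\end{proof}

\section{Global well-posedness and strong flocking}\label{s:gwp}

We first prove Theorem \ref{t:main}. Put $\e=1/N$ and $m=n+3$. We will apply Proposition \ref{p:stab} on $\T^{2n}$, with $p=(a,y)$ and $Bz=(z,Nz)$, so that $\Theta\le CN^{1-\alpha/2}$. All constants below depend only on $\min G$, on finitely many norms of $G,U,V$, and on the constants in \eqref{e:G} for the data in \eqref{e:hyp}. By Corollary \ref{c:open}, they are uniform on compact families.

\step{Step 1: choice of labels.}
The weight $G(a,y)$ does not satisfy \eqref{e:weight} uniformly in $N$. We therefore relabel the particles in each cell by Moser's method \cite{Mos}. Let $G_\theta=(1-\theta)\bar G+\theta G$. Let $y\mapsto y+\chi_0(a,y)$ be the flow from $\theta=0$ to $\theta=1$ of the field $G_\theta^{-1}\n_y\Delta_y^{-1}(\bar G-G)$. It is a diffeomorphism that depends smoothly on $a$, and
\[
G(a,y+\chi_0)\det(I+\n_y\chi_0)=\bar G(a).
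\]
Define
\begin{align*}
g_\e(a,y)&=G(a+\e\chi_0,y+\chi_0)\det(I+\n_y\chi_0+\e\n_a\chi_0),\\
\xi_0&=\e\chi_0,\qquad v_0=U(a+\e\chi_0)+N^{\alpha-1}V(a+\e\chi_0,y+\chi_0).
\end{align*}
The function $g_\e$ is smooth in $(\e,a,y)$, and $g_0=\bar G(a)$. Hence $g=g_\e$ satisfies \eqref{e:weight} uniformly for large $N$. Step 3 will show that $\xi_0$ is admissible. Let $\xi$ be the solution of \eqref{e:lag} with these data. Its restriction to $y=Na$ gives, through \eqref{e:euler}, exactly the solution of \eqref{e:EAS} with datum \eqref{e:data}.

\step{Step 2: the approximate solution.}
It is assembled from three pieces.

\emph{The large-scale flow.} Let $\bar X=a+\bar\xi(a,t)$ be the flow map for the datum $(\bar G,U)$, and put $M=\n\bar X$. By Proposition \ref{p:lwp}, $M$ satisfies the hypotheses of Theorem \ref{t:cell}.

\emph{The fast cell flow.} Let $\chi^f(a,y,s)$ solve \eqref{e:lag} with $Bz=(0,z)$ and $g=\bar G(a)$, that is,
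\begin{equation}\label{e:fast}
\p_s^2\chi^f=\bar G\,\cS(I,\chi^f;0,\p_s\chi^f),\qquad \chi^f(0)=\chi_0,\qquad \p_s\chi^f(0)=V(a,y+\chi_0).
\end{equation}
For each $a$ this is the Lagrangian form of the solution with datum $(G(a,\cdot),V(a,\cdot))$. These data form a compact subset of $\cG$. So by Corollary \ref{c:open}, $\chi^f$ is uniformly admissible and $\ell(\p_s\chi^f)$ decays exponentially. By Proposition \ref{p:lwp} it is global and smooth in $(a,y)$. Its momentum is $\langle GV\rangle=0$. Therefore $\p_s\chi^f$ decays exponentially in every $C^k$, and $\chi^f$ converges to a smooth admissible limit $\chi_*$.

\emph{The inertialess cell flow.} Let $\chi^q(a,y,t)$ be the solution of \eqref{e:cell} given by Theorem \ref{t:cell} for this $M$ and this $\chi_*$.

With $s=N^\alpha t$, we set
\[
\chi(a,y,t)=\chi^f(a,y,s)+\chi^q(a,y,t)-\chi_*(a,y),\qquad \tilde\xi=\bar\xi+\e\chi .
\]
Then $\tilde\xi(0)=\xi_0$. Choose $\delta>0$ so that all the decay estimates above hold in $C^{m+4}$ with rate $2\delta$, and put
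\[
\lambda(t)=e^{-\delta t}+N^\alpha e^{-\delta N^\alpha t}.
\]
In $C^{m+4}$, the functions $M$ and $\chi$ are $O(1)$, while $\dot M$ and $\dot\chi$ are $O(\lambda)$. Consequently $\ell_m(\tilde\xi)\le C$ and $\ell_m(\p_t\tilde\xi)\le C\lambda$. Also, uniformly in $N$,
\begin{equation}\label{e:lambda}
\int_0^\infty e^{\delta t}\lambda^2\min\{t,1\}\dd t+\int_0^\infty e^{\delta t/2}\lambda\dd t\le C.
\end{equation}

\step{Step 3: admissibility.}
The pair $(M,\chi)$ differs from $(I,\chi^f)$ by $O(t)$ in $C^1$. It differs from $(M,\chi^q)$ by $O(e^{-2\delta s})$. We use the first comparison for $t\le t_0$ and the second for $t\ge t_0$, with $t_0$ small and fixed. It follows that $(M,\chi)$ is uniformly admissible for large $N$.

For $z\in\R^n$ define
\begin{align*}
b&=\bar X(a+z)-\bar X(a), & b_0&=M(a)z,\\
o&=\e\big(\chi(a+z,y+Nz)-\chi(a,y)\big), & o_0&=\e\big(\chi(a,y+Nz)-\chi(a,y)\big).
\end{align*}
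Then $z+\delta_z\tilde\xi=b+o$. From now on $O(\cdot)$ refers to the $C^m$ norm in $(a,y)$, uniformly in $t$, $z$ and $N$. We have
\begin{equation}\label{e:sizes}
b,b_0=O(|z|),\qquad o,o_0=O(\e),\qquad b-b_0=O(|z|^2),\qquad o-o_0=O(\e|z|).
\end{equation}
The time derivatives obey the same bounds with an extra factor $\lambda$. In addition, $\dot b=O(\lambda)$.

Both $|b|$ and $|b_0+o_0|$ are comparable to $|z|$. For $|z|\le\sqrt\e$ we have $b+o=b_0+o_0+O(\sqrt\e|z|)$. For $|z|\ge\sqrt\e$ we have $b+o=b+O(\sqrt\e|z|)$. So $\tilde\xi$ is uniformly admissible for large $N$.

\step{Step 4: expansion of the alignment force.}
Let $\cF=\cI(\Phi[\tilde\xi]\,\delta\p_t\tilde\xi)$ and $r_N=N^{\alpha-2}+N^{-1}\log N$. We claim that
\begin{equation}\label{e:expansion}
\cF=\p_t^2\bar\xi+N^{\alpha-1}\bar G\,\cS(M,\chi;\dot M,\dot\chi)+O(r_N\lambda).
\end{equation}
Write $H(b)=\Psi(b/|z|)\,\dot b$. The three terms in \eqref{e:expansion} are, respectively, the principal value integrals against $\dd\mu(z)$ of
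\[
T_1=H(b+o)\,g_\e(a+z,y+Nz),\qquad T_2=H(b)\,\bar G(a+z),\qquad T_3=\big(H(b_0+o_0)-H(b_0)\big)\bar G(a).
\]
For $T_3$ this is seen by rescaling $z$ by the factor $N$. Observe that
\begin{equation}\label{e:mvt}
H(b+o)-H(b)=\int_0^1\Big[\n\Psi\Big(\frac{b+\theta o}{|z|}\Big)\cdot\frac{o}{|z|}\,(\dot b+\theta\dot o)+\Psi\Big(\frac{b+\theta o}{|z|}\Big)\dot o\Big]\dd\theta .
\end{equation}
For $|z|\ge\e$ this is $O(\e\lambda)$ by \eqref{e:sizes}, and the same is true with $b_0,o_0$ in place of $b,o$. We estimate $T_1-T_2-T_3$ in three ranges.

\emph{Large scales, $|z|\ge1$.} Here $H(b+o)=O(\lambda)$, and $g_\e-\bar G=O(\e)$. So $T_1-T_2$ and $T_3$ are both $O(\e\lambda)$. This range contributes $O(\e\lambda)$.

\emph{Middle scales, $\e\le|z|\le1$.} Here $H(b+o)=O(\lambda|z|)$, so replacing $g_\e$ by $\bar G$ in $T_1$ costs $O(\e\lambda|z|)$. By \eqref{e:sizes}, replacing $(b,o)$ by $(b_0,o_0)$ changes \eqref{e:mvt} by $O(\e\lambda|z|)$. Finally, $\bar G(a+z)-\bar G(a)=O(|z|)$. Thus $T_1-T_2-T_3=O(\e\lambda|z|)$. This range contributes
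\[
O\Big(\e\lambda\int_\e^1\varrho^{-\alpha}\dd\varrho\Big)=O(r_N\lambda).
\]

\emph{Small scales, $|z|\le\e$.} Substitute $z=\e\zeta$. The integral of $T_1$ equals $N^{\alpha-1}J(\e)$, where
\begin{align*}
J(\nu)&=\pv\int_{|\zeta|<1}\Psi(\Xi_\nu/|\zeta|)\,\dot\Xi_\nu\ g_\nu(a+\nu\zeta,y+\zeta)\dd\mu(\zeta),\\
\Xi_\nu&=\int_0^1M(a+\theta\nu\zeta)\zeta\dd\theta+\chi(a+\nu\zeta,y+\zeta)-\chi(a,y).
\end{align*}
The integral of $T_3$ equals $N^{\alpha-1}J(0)$, because $H(b_0)$ is odd in $z$. Lemma \ref{l:pv}, with parameters $(\nu,a,y)$, gives $J(\e)-J(0)=O(\e\lambda)$. The integral of $T_2$ has the same form as that of $T_1$, with $\chi$ replaced by $0$ and $g_\nu$ by $\bar G$. The corresponding $J(0)$ vanishes by oddness. So this range contributes $O(N^{\alpha-2}\lambda)$, and \eqref{e:expansion} is proved.

\step{Step 5: the residual.}
Let $f=\p_t^2\tilde\xi-\cF$. The force $\cS$ is linear in its last two arguments. From \eqref{e:expansion}, \eqref{e:fast} and \eqref{e:cell} we obtain
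\begin{align*}
f=\e\ddot\chi^q&+N^{2\alpha-1}\bar G\,\big[\cS(I,\chi^f;0,\p_s\chi^f)-\cS(M,\chi;0,\p_s\chi^f)\big]\\
&+N^{\alpha-1}\bar G\,\big[\cS(M,\chi^q;\dot M,\dot\chi^q)-\cS(M,\chi;\dot M,\dot\chi^q)\big]+O(r_N\lambda).
\end{align*}
The force $\cS$ is Lipschitz in its first two arguments, with a loss of at most three derivatives. This follows from Lemma \ref{l:pv} for $|z|<1$, and is immediate for $|z|>1$. The two comparisons at the start of Step 3 hold in $C^{m+4}$. Hence the first bracket is $O(te^{-2\delta s})$ and the second is $O(e^{-2\delta s})$. Since $t=N^{-\alpha}s$, the two terms together are
\[
O\big(N^{\alpha-1}(1+s)e^{-2\delta s}\big)=O(\e\lambda).
\]
The term $\e\ddot\chi^q$ is also $O(\e\lambda)$. Thus $\|f\|_m\le Cr_N\lambda$. At time zero,
\[
\p_t\tilde\xi(0)=U(a)+N^{\alpha-1}V(a,y+\chi_0)+\e\dot\chi^q(0)=v_0+O(N^{-1}+N^{\alpha-2}).
\]

\step{Step 6: global existence and flocking.}
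By \eqref{e:lambda}, Proposition \ref{p:stab} applies with $\delta/2$ in place of $\delta$ and with $r\le Cr_N$. Its smallness condition holds for large $N$, because
\[
\Theta r_N\le C\omega_N,\qquad \omega_N:=N^{-(1-\alpha/2)}+N^{-\alpha/2}\log N\longrightarrow0 .
\]
So $\xi$ is global and uniformly admissible, $\ell(\dot\xi)$ decays exponentially, and $\int_0^\infty\ell(\dot\xi)\dd t\le C$. Now restrict to $y=Na$. Since $|\n u|_\infty\le C\ell(\dot\xi)$, the datum \eqref{e:data} lies in $\cG$ and the second bound in \eqref{e:unif} holds. The first follows from \eqref{e:euler} and admissibility. Theorem \ref{t:main} is proved. \qed

\medskip
The proof also identifies the solution. Since $\ell(\xi-\tilde\xi)\le C\omega_N$, formula \eqref{e:euler} gives
\[
\sup_{a,\ t\ge0}\left|\rho(X(a,t),t)-\frac{\bar G(a)}{\det\big(M(a,t)+\n_y\chi(a,Na,t)\big)}\right|\le C\omega_N .
\]
In particular, the microstructure of the limiting flock is the final state of the inertialess system.

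\begin{proof}[Proof of Theorem \ref{t:aniso}]
Let $\rho^j(x_1,\dots,x_j)$ be the average of $\rho_0$ over $x_{j+1},\dots,x_n$. Let $u^j$ be the corresponding average of $\rho_0u_0$, divided by $\rho^j$.

(i) Write $y'=(y_2,\dots,y_n)$, and take
\[
G=\rho_0(x_1,y'),\qquad U=u^1(x_1),\qquad V=\theta\,\big(u_0(x_1,y')-u^1(x_1)\big).
\]
The pair $(\bar G,U)$ is a plane wave. For $\theta=0$ the cell data are at rest. By Corollary \ref{c:open} and compactness, \eqref{e:hyp} holds for all $\theta$ in some interval $[0,\theta_0]$. These triples form a compact family, so $N_0$ does not depend on $\theta$. Now choose $\theta=N^{1-\alpha}$.

(ii) We show by induction on $j$ that $(\rho^j,u^j)(x_1,N_2x_2,\dots,N_jx_j)\in\cG$. For $j=1$ this is a plane wave. To pass from $j-1$ to $j$, let $U$ be the velocity of the previous datum. Let $G=\rho^j$ and $V=u^j-u^{j-1}$, both evaluated at $(x_1,N_2x_2,\dots,N_{j-1}x_{j-1},y_j)$. Then $\langle GV\rangle=0$, the pair $(\bar G,U)$ is the previous datum, and the cell data are plane waves. Theorem \ref{t:main} applies with $N=N_j$.

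(iii) Write $x'=(x_1,\dots,x_{n-1})$. By \eqref{e:scaling}, the claim is that $(\rho_0,N^{\alpha-1}u_0)(x',Nx_n)\in\cG$. Take
\[
G=\rho_0(x',y_n),\qquad U=\theta\,u^{n-1}(x'),\qquad V=u_0(x',y_n)-u^{n-1}(x').
\]
The cell data are plane waves, and $(\bar G,U)\in\cG$ for $\theta$ in some interval $[0,\theta_0]$. As in (i), $N_0$ is uniform in $\theta$, and we choose $\theta=N^{\alpha-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sum}]
The case $J=1$ is (B). Suppose that the datum $(\rho',u')$ formed from the first $J-1$ layers lies in $\cG$. Apply Theorem \ref{t:main} with $G=\rho'(x)G_J(y)$, $U=u'$ and $V=V_J(y)$. The cell data are unidirectional, so they lie in $\cG$ by (B).
\end{proof}

\end{document}
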